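\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dd}{\mathrm D}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf A Direct Proof of the Dimension Formula\\[2mm]
for Isotropic Ornstein-Uhlenbeck Flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
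\end{center}

\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.} Van Bargen and Dimitroff showed that the
statistical equilibrium of an isotropic Ornstein-Uhlenbeck flow with positive
top Lyapunov exponent has dimension equal to the Lyapunov dimension. They
deduced this from a theorem of Ledrappier and Young. We prove it directly,
without entropy, invariant manifolds, Oseledets spaces or compactification.
Seen from a typical particle, the flow is a composition of independent,
rotation invariant random maps. A one-step inequality for these maps shows
that the equilibrium has finite Riesz potentials, which is the lower bound.
Counting cubes gives the upper bound. We also give a short proof of the
existence of a random attractor, the other principal result of van Bargen and
Dimitroff.
\end{quote}

\section{Introduction}

Isotropic Ornstein-Uhlenbeck flows arise from the isotropic Brownian flows of
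\cite{BaH86} and \cite{LeJ85} by adding a linear drift towards the origin. Let
$F(t,x)$, $t\ge0$, $x\in\R^d$, be a continuous centered Gaussian field with
values in $\R^d$ and
\[
\operatorname{cov}\big(F(s,x),F(t,y)\big)=(s\wedge t)\,b(x-y).
\]
As in \cite{vBD}, the tensor $b$ has continuous bounded derivatives up to order
four, is normalized by $b(0)=\mathrm{Id}$, and satisfies $b(x)=O^Tb(Ox)O$ for
all orthogonal matrices $O$.

\begin{defi}
Let $c>0$. The \emph{isotropic Ornstein-Uhlenbeck flow} (IOUF) with data
$(b,c)$ is the solution flow of the Kunita-type equation
\[
\phi_{s,t}(x)=x+\int_s^tF(\dd u,\phi_{s,u}(x))-c\int_s^t\phi_{s,u}(x)\,\dd u .
\]
\end{defi}

Each particle performs an Ornstein-Uhlenbeck process, with invariant law
$\nu=\mathcal N(0,\frac1{2c}\mathrm{Id})$. If $\nu$ is transported by the flow
from the remote past to the present, it converges to a random probability
measure $\mu_\omega$, the \emph{statistical equilibrium}. For a nonpositive top
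Lyapunov exponent this is a point mass \cite{CGS}. For a positive one, van
Bargen and Dimitroff \cite[Theorem 3.5]{vBD} found that $\mu_\omega$ has a
dimension, which is given by the Kaplan-Yorke formula. This is the theorem we
reprove.

The dimension of statistical equilibria was studied early on by Le Jan
\cite{LeJ86}. Ledrappier and Young \cite{LeY88} established the Kaplan-Yorke
formula for sufficiently random $C^2$ diffeomorphisms of a compact manifold,
by means of Pesin theory and the relations between entropy, exponents and
dimension. The argument in \cite{vBD} is a reduction to their theorem. It moves
the flow to a sphere, shows that the Lyapunov spectrum is unchanged, and checks
a hypothesis on the laws of the Oseledets spaces. To return to $\R^d$ it uses
a random attractor, whose existence \cite[Theorem 4.6]{vBD} is proved by
chaining.

Our proof needs neither the reduction nor the theorem of Ledrappier and Young.
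Its inputs are the usual moment bounds for stochastic flows, the limit theorems
that define $\mu_\omega$ and the exponents, the law of large numbers and the
Borel-Cantelli lemma. The maps of the flow are differentiated only once. The
proof does rely on isotropy, so it does not recover the general result of
\cite{LeY88}.

Several ingredients have well-known ancestors. The upper bound is a version of
the covering arguments of Douady and Oesterl\'e \cite{DO80} and Ledrappier
\cite{Le81}. Bounding an average of $|Ju|^{-s}$ by singular values of $J$ is
Falconer's idea \cite{Fa88}; Jordan, Pollicott and Simon \cite{JPS07} used it
to obtain the Lyapunov dimension of randomly perturbed self-affine measures.
Negative powers of the distance serve as Lyapunov functions for the two-point
motion in the work of Baxendale and Stroock \cite{BS88}. The step that we have
not found in the literature is to combine the last two ideas through a random
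weight carried by one of the two particles. The weight itself is built like
Loynes' stationary waiting time in a queue \cite{Lo62}.

Section~\ref{sec:facts} collects standard facts and the two symmetries we use.
The dimension formula is stated and proved in Section~\ref{sec:dim}.
Section~\ref{sec:attr}, which is independent of Section~\ref{sec:dim}, derives
the attractor from one of the symmetries. It is obtained in the strong form,
which is known from Dimitroff and Scheutzow \cite{DS11}.

\section{Basic facts on IOUFs}\label{sec:facts}

We abbreviate $\phi_t=\phi_{0,t}$. Balls $\B(x,r)$ are closed, $f\rho$ is the
image of a measure $\rho$ under a map $f$, and
$\sigma_1(J)\ge\dots\ge\sigma_d(J)$ are the singular values of a matrix $J$.

The coefficients of our equation and their first derivatives are globally
Lipschitz in Kunita's sense. The next proposition lists general properties of
such equations; see \cite[Sections 4.5 and 4.6]{Ku90}, and \cite{AS95} for the
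cocycle property.

\begin{propo}\label{standard}
\begin{enumerate}
\item[\textnormal{(a)}] The flow can be realized as
$\phi_{s,t}(\omega)=\varphi(t-s,\theta_s\omega)$, $s,t\in\R$, where $\varphi$
is a perfect cocycle of $C^1$ diffeomorphisms over a metric dynamical system
$(\Omega,\F,\P,(\theta_t)_{t\in\R})$. It is continuous in $(s,t,x)$, and its
increments over disjoint time intervals are independent.
\item[\textnormal{(b)}] For all $T>0$ and all real $p$, positive or negative,
\[
\sup_{z\ne0}\ \E\Big[\Big(\frac{|\phi_T(z)-\phi_T(0)|}{|z|}\Big)^{p}\Big]<\infty .
\]
\item[\textnormal{(c)}] For all $T,R>0$ the random variables
\[
\sup_{0\le t\le T,\,|z|\le R}|\phi_t(z)|,\qquad
\sup_{|z|\le R}\|\Dd\phi_T(z)\|,\qquad \|\Dd\phi_T(0)^{-1}\|
\]
have finite moments of all positive orders.
\end{enumerate}
\end{propo}

An IOUF is not translation invariant, but a translation that decays at rate
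$c$ does preserve its law.

\begin{lemma}\label{symmetry}
Let $x\in\R^d$ and let $O$ be orthogonal. Each of the random fields
\[
(t,z)\mapsto\phi_t(x+z)-e^{-ct}x\qquad\text{and}\qquad
(t,z)\mapsto O^T\phi_t(Oz),\qquad t\ge0,
\]
has the law of $(t,z)\mapsto\phi_t(z)$.
\end{lemma}

\begin{proof}
They solve the defining equation with $F(t,z)$ replaced by
$\int_0^tF(\dd u,z+e^{-cu}x)$ and by $O^TF(t,Oz)$, respectively. Both of these
are centered Gaussian fields with the covariance of $F$.
\end{proof}

In particular the law of $\Dd\phi_1(x)$ does not depend on $x$. By the chain
rule, $\Dd\phi_n(x)$ is then a product of $n$ i.i.d.\ matrices with this law.
Kingman's theorem \cite{Ki73}, applied to the norms of the exterior powers,
and Proposition~\ref{standard}(c) yield real constants
$\lambda_1\ge\dots\ge\lambda_d$ such that
\begin{equation}\label{lyap}
\frac1n\log\sigma_i(\Dd\phi_n(x))\longrightarrow\lambda_i
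\qquad\text{almost surely and in }L^1 .
\end{equation}
These are the \emph{Lyapunov exponents}, listed with multiplicity. They are
computed in \cite{vBD}, but their values will play no role.

\section{The dimension of the statistical equilibrium}\label{sec:dim}

Since $\nu$ is invariant for the one-point motion, $(\phi_{-n,0}\nu)_{n\in\N}$
is a measure-valued martingale. The statistical equilibrium is its almost sure
weak limit (see \cite{LeJ85}, \cite{Bax91}). Thus
\begin{equation}\label{equil}
\mu_\omega=\lim_{n\to\infty}\phi_{-n,0}\nu,\qquad \E\mu_\omega=\nu,\qquad
\phi_{-n,0}\,\mu_{\theta_{-n}\omega}=\mu_\omega\quad\text{a.s.}
\end{equation}

\begin{defi}
The \emph{lower} and \emph{upper pointwise dimensions} of a measure $\rho$ at
$x$ are
\[
\underline{\dd}_\rho(x)=\liminf_{r\downarrow0}\frac{\log\rho(\B(x,r))}{\log r},
\qquad
\overline{\dd}_\rho(x)=\limsup_{r\downarrow0}\frac{\log\rho(\B(x,r))}{\log r}.
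\]
If both are $\rho$-almost everywhere equal to one constant, this constant is
the \emph{dimension} $\dd(\rho)$.
\end{defi}

When it exists, $\dd(\rho)$ is also the infimum of the Hausdorff dimensions of
the sets of full measure \cite{Y82}.

\begin{defi}
Suppose $\lambda_1>0$, and let $k\le d$ be maximal with
$S:=\lambda_1+\dots+\lambda_k>0$. The \emph{Lyapunov dimension} is
$\D=k+S/|\lambda_{k+1}|$ if $k<d$, and $\D=d$ if $k=d$.
\end{defi}

\begin{theo}\label{main}
For every IOUF with $\lambda_1>0$ and for $\P$-almost all $\omega$, the
dimension of $\mu_\omega$ exists and $\dd(\mu_\omega)=\D$.
\end{theo}

We will bound the pointwise dimensions from below by $\sum a_i$ whenever
$a_i\in[0,1)$ and $\sum a_i\lambda_i>0$, and from above by
$\sum(1+\lambda_i/\gamma)^+$ whenever $\gamma>0$. The best bounds of the two
kinds both equal $\D$.

\subsection{The flow seen from a typical particle}

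We equip $\Omega\times\R^d$ with the probability measure
$\mu_\omega(\dd x)\P(\dd\omega)$. For the rest of this section $\P$, $\E$ and
``almost surely'' refer to this larger space. Fix a time step $T\in\N$ and put
\[
g(z)=\phi_T(z)-\phi_T(0),\qquad J=\Dd g(0)=\Dd\phi_T(0).
\]
We follow the particle $X_0(\omega,x)=x$ into the past. For $n\ge1$ let
\[
f_n=\phi_{-nT,-(n-1)T},\qquad X_n=f_n^{-1}(X_{n-1}),\qquad
g_n(z)=f_n(X_n+z)-X_{n-1}.
\]
The $\sigma$-algebras $\G_n=\sigma(X_n,f_{n+1},f_{n+2},\dots)$, $n\ge0$,
decrease, and $g_n$ is $\G_{n-1}$-measurable.

\begin{lemma}\label{iid}
Each $X_n$ has law $\nu$. Each $g_n$ has the law of $g$ and is independent of
$\G_n$. In particular $g_1,g_2,\dots$ are i.i.d.
\end{lemma}

\begin{proof}
By \eqref{equil}, the conditional law of $X_n$ given $\omega$ is
$\mu_{\theta_{-nT}\omega}$. This measure has mean $\nu$ and is a function of
$f_{n+1},f_{n+2},\dots$ alone. Hence $X_n$ has law $\nu$, and $f_n$ is
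independent of $\G_n$. By Lemma~\ref{symmetry}, $f_n(y+\cdot)-f_n(y)$ has the
law of $g$ for each fixed $y$. Now substitute the $\G_n$-measurable point
$y=X_n$.
\end{proof}

\subsection{The lower bound}

\begin{propo}\label{lower}
Let $a_1,\dots,a_d\in[0,1)$ satisfy $\sum a_i\lambda_i>0$, and put
$s=\sum a_i$. Then almost surely
\[
\int|y-X_0|^{-s}\,\mu_\omega(\dd y)<\infty,
\qquad\text{and hence}\qquad \underline{\dd}_{\mu_\omega}(X_0)\ge s .
\]
\end{propo}

\begin{proof}
Note that $0<s<d$. We use the convention $0^{-s}=\infty$.

\smallskip\noindent\textbf{Step 1: a weight.}
Let $\dd u$ be the uniform distribution on the unit sphere. The constant
$C=\int\prod_i|u_i|^{-a_i}\,\dd u$ is finite, because $\prod_i|x_i|^{-a_i}$ is
integrable over the unit ball. In coordinates given by the singular value
decomposition of $J$ we have $|Ju|\ge\sigma_i(J)|u_i|$ for every $i$. Raising
these inequalities to the powers $-a_i$, multiplying and integrating gives
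\begin{equation}\label{weight}
w\int|Ju|^{-s}\,\dd u\le\frac13,\qquad\text{where}\quad
w=w(g):=\frac1{3C}\prod_{i=1}^d\sigma_i(J)^{a_i}.
\end{equation}
The constant $C$ does not depend on $T$, so \eqref{lyap} shows that
$T^{-1}\E\log w\to\sum a_i\lambda_i>0$ as $T\to\infty$. We fix $T$ such that
$\E\log w>0$.

\smallskip\noindent\textbf{Step 2: a one-step inequality.}
We claim that there is $M<\infty$ with
\begin{equation}\label{drift}
\E\big[w\,|g(z)|^{-s}\big]\le\tfrac12|z|^{-s}+M\qquad\text{for all }z\in\R^d .
\end{equation}
For orthogonal $O$, the map $O^Tg(O\,\cdot)$ has the same law as $g$ and the
same weight $w$. The left side of \eqref{drift} therefore depends only on
$r=|z|$, and for $r>0$ it equals $r^{-s}h(r)$ with
\[
h(r)=\E\int w\,\Big|\frac{g(ru)}r\Big|^{-s}\dd u .
\]
By Proposition~\ref{standard}(b), (c) and the Cauchy-Schwarz inequality, the
integrands are bounded in $L^2(\P\otimes\dd u)$, uniformly in $r$. As
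$r\downarrow0$ they converge pointwise to $w|Ju|^{-s}$. So $h$ is bounded and,
by \eqref{weight}, $h(0+)\le\frac13$. Choose $r_0>0$ with $h\le\frac12$ on
$(0,r_0]$. Then \eqref{drift} holds with $M=r_0^{-s}\sup h$.

\smallskip\noindent\textbf{Step 3: iteration.}
Put $w_n=w(g_n)$ and
\[
Z_n=\inf\{1,\ w_{n+1},\ w_{n+1}w_{n+2},\ \dots\}.
\]
Then $Z_n$ is $\G_n$-measurable, $Z_n\le1$, and $Z_{n-1}\le w_nZ_n$. Since the
$w_n$ are i.i.d.\ with $\E\log w_n>0$, the law of large numbers gives $Z_0>0$
almost surely.

Fix $m\in\N$. For $0\le n\le m$ let $\nu_n$ be the image of $\nu$ under
$f_{n+1}\circ\dots\circ f_m$, so that $\nu_m=\nu$ and $\nu_0=\phi_{-mT,0}\nu$.
Put
\[
U_n=\int|y-X_n|^{-s}\,\nu_n(\dd y),\qquad\text{so that}\qquad
U_{n-1}=\int|g_n(y-X_n)|^{-s}\,\nu_n(\dd y).
\]
Now $Z_n$, $X_n$ and $\nu_n$ are $\G_n$-measurable, while $g_n$ is independent
of $\G_n$. Hence \eqref{drift} yields
\[
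\E[Z_{n-1}U_{n-1}\mid\G_n]\le Z_n\,\E[w_nU_{n-1}\mid\G_n]
\le\tfrac12Z_nU_n+M .
\]
Moreover $U_m\le M':=\sup_x\int|y-x|^{-s}\nu(\dd y)$, which is finite because
$s<d$ and $\nu$ has a bounded density. Taking expectations and descending from
$n=m$ to $n=1$, we obtain
\[
\E\Big[Z_0\int|y-X_0|^{-s}\,(\phi_{-mT,0}\nu)(\dd y)\Big]\le M'+2M .
\]
Let $m\to\infty$. The kernel is nonnegative and lower semicontinuous, so by
\eqref{equil} and Fatou's lemma the same bound holds with $\mu_\omega$ in place
of $\phi_{-mT,0}\nu$. As $Z_0>0$, the integral
$U=\int|y-X_0|^{-s}\mu_\omega(\dd y)$ is almost surely finite. Finally,
$\mu_\omega(\B(X_0,r))\le Ur^s$ for all $r>0$.
\end{proof}

\subsection{The upper bound}

\begin{propo}\label{upper}
For every $\gamma>0$ we have almost surely
\[
\overline{\dd}_{\mu_\omega}(X_0)\le\sum_{i=1}^d\Big(1+\frac{\lambda_i}\gamma\Big)^+ .
\]
\end{propo}

\begin{proof}
Fix $T\in\N$ and $\delta\in(0,1]$, and put $\alpha=e^{-\gamma T}$. Let $\Q(r)$
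be the standard partition of $\R^d$ into half-open cubes of diameter $r$.

\smallskip\noindent\textbf{Step 1: the image of one cube.}
Define
\[
\eta=\sup_{|z|\le\delta}\|\Dd g(z)-J\|,\qquad
K=K(g)=\prod_{i=1}^d2\sqrt d\,\Big(1+\frac{\sigma_i(J)+\eta}{\alpha}\Big),
\]
and $K_j=K(g_j)$. By Proposition~\ref{standard}(c), $\log K$ is integrable.

Suppose that $r\le\delta$ and $X_j\in Q\in\Q(r)$. We claim that $f_j(Q)$ meets
at most $K_j$ cubes of $\Q(\alpha r)$. Write $J_j$ and $\eta_j$ for the
quantities attached to $g_j$. We have $f_j(Q)\subset X_{j-1}+g_j(\B(0,r))$, so
all the cubes in question lie within distance $(\eta_j+\alpha)r$ of the
ellipsoid $X_{j-1}+J_j\B(0,r)$. They are therefore contained in a box with side
lengths $2r(\sigma_i(J_j)+\eta_j+\alpha)$. Each of them has volume
$(\alpha r/\sqrt d)^d$, and the claim follows.

\smallskip\noindent\textbf{Step 2: counting itineraries.}
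Let $\kappa>\E\log K$ and
\[
G_n=\{|X_n|\le n,\ K_1\cdots K_n\le e^{\kappa n}\}.
\]
By Lemma~\ref{iid}, the Gaussian tails of $\nu$ and the law of large numbers,
almost surely $G_n$ occurs for all large $n$.

Fix $\omega$ and $n$. The \emph{itinerary} of $x\in\R^d$ is the sequence
$(Q_n,\dots,Q_0)$ determined by $X_j(\omega,x)\in Q_j\in\Q(\delta\alpha^{n-j})$.
To count itineraries, start at a given $Q_n$ and choose each $Q_{j-1}$
uniformly among the cubes of $\Q(\delta\alpha^{n-j+1})$ that meet $f_j(Q_j)$.
If $(\omega,x)\in G_n$ and the itinerary of $x$ starts at $Q_n$, then by Step~1
this procedure produces it with probability at least
$(K_1\cdots K_n)^{-1}\ge e^{-\kappa n}$. So at most $e^{\kappa n}$ such
itineraries start at $Q_n$. At most $C_\delta n^d$ cubes $Q_n$ meet $\B(0,n)$,
where $C_\delta$ depends only on $\delta$ and $d$. Consequently
$\{x:(\omega,x)\in G_n\}$ is covered by at most $C_\delta n^de^{\kappa n}$
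cubes of $\Q(\delta\alpha^n)$.

Each of these cubes is contained in the ball of radius $\delta\alpha^n$ around
any of its points. Summing over the cubes and integrating over $\omega$ gives
\[
\P\Big(G_n\cap\big\{\mu_\omega(\B(X_0,\delta\alpha^n))\le
n^{-d-2}e^{-\kappa n}\big\}\Big)\le C_\delta n^{-2}.
\]
By the Borel-Cantelli lemma, almost surely
$\mu_\omega(\B(X_0,\delta\alpha^n))>n^{-d-2}e^{-\kappa n}$ for all large $n$.
The radii form a geometric sequence, so
$\overline{\dd}_{\mu_\omega}(X_0)\le\kappa/(\gamma T)$.

\smallskip\noindent\textbf{Step 3: removing the parameters.}
Let $\kappa\downarrow\E\log K$ and then $\delta\downarrow0$, along sequences.
Since $g$ is $C^1$, we have $\eta\to0$. Dominated convergence and the
inequality $\log(1+e^v)\le\log2+v^+$ give
\[
\overline{\dd}_{\mu_\omega}(X_0)\le\frac{d\log(4\sqrt d)}{\gamma T}
+\sum_{i=1}^d\E\Big(1+\frac{\log\sigma_i(\Dd\phi_T(0))}{\gamma T}\Big)^+ .
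\]
Now let $T\to\infty$ and use the $L^1$ convergence in \eqref{lyap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $k<d$. By the maximality of $k$ we have $0<S\le-\lambda_{k+1}$.
Proposition~\ref{upper} with $\gamma=-\lambda_{k+1}$ gives
\[
\overline{\dd}_{\mu_\omega}(X_0)\le k+S/\gamma=\D .
\]
For $t\in(0,1)$ take $a_1=\dots=a_k=t$, $a_{k+1}=t^2S/\gamma$, and $a_i=0$ for
$i>k+1$. These numbers lie in $[0,1)$, and $\sum a_i\lambda_i=(t-t^2)S>0$.
Proposition~\ref{lower} gives
\[
\underline{\dd}_{\mu_\omega}(X_0)\ge tk+t^2S/\gamma ,
\]
which tends to $\D$ as $t\uparrow1$. If $k=d$, take all $a_i=t$ and let
$t\uparrow1$ and $\gamma\to\infty$.

In either case both pointwise dimensions equal $\D$ for
$\mu_\omega(\dd x)\P(\dd\omega)$-almost all $(\omega,x)$, as asserted.
\end{proof}

\section{Random attractors for IOUFs}\label{sec:attr}

In this section the Lyapunov exponents are arbitrary.

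\begin{defi}
A family $\A(\omega)$ of nonempty compact sets is a \emph{global strong set
attractor} of the cocycle $\varphi$ if
\begin{enumerate}
\item[(a)] $\omega\mapsto\operatorname{dist}(x,\A(\omega))$ is measurable for
every $x\in\R^d$;
\item[(b)] $\varphi(t,\omega)\A(\omega)=\A(\theta_t\omega)$ for all $t\in\R$
and $\omega\in\Omega$;
\item[(c)] for every $R>0$,
$\sup_{|y|\le R}\operatorname{dist}(\phi_{-t,0}(y),\A(\omega))\to0$ almost
surely as $t\to\infty$.
\end{enumerate}
For a \emph{weak} attractor, (c) is only required in probability.
\end{defi}

As in \cite{vBD}, the cocycle may be replaced by an indistinguishable version.

\begin{theo}\label{attractor}
Every IOUF has a global strong set attractor, and therefore a weak one.
\end{theo}

The proof rests on the fact that the flow differs from $e^{-ct}\mathrm{Id}$ by
a sublinear term. An almost sure statement of this kind appears in \cite{vBD},
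and growth estimates for general flows in \cite{MS98} and \cite{IS99}. Here
Lemma~\ref{symmetry} reduces the estimate to a single cube.

\begin{lemma}\label{sublinear}
For every $\ve>0$ there is an integrable random variable $\xi\ge0$ with
\[
|\phi_t(x)-e^{-ct}x|\le\ve|x|+\xi\qquad\text{for all }x\in\R^d,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
For $m\in\Z^d$ let $\zeta_m$ be the supremum of the left side over
$x\in m+[0,1]^d$ and $t\in[0,1]$. By Lemma~\ref{symmetry} all $\zeta_m$ have
the law of $\zeta_0$. The inequality holds with
$\xi=\ve\sqrt d+\sum_m(\zeta_m-\ve|m|)^+$, and by
Proposition~\ref{standard}(c)
\[
\E\sum_m(\zeta_m-\ve|m|)^+=\E\sum_m(\zeta_0-\ve|m|)^+
\le\E\big[\zeta_0(1+2\zeta_0/\ve)^d\big]<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attractor}]
\textbf{Step 1: absorption.}
Choose $\ve>0$ such that $p=e^{-c}-\ve>0$ and $q=e^{-c}+\ve<1$. Put
$\xi_n=\xi\circ\theta_{-n}$. The series $\rho=\sum_{n\ge1}q^{n-1}\xi_n$ has
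finite mean. So almost surely it converges, and $q^n\xi_n\to0$.

Let $|y|\le R$ and $t\in[n-1,n]$, and write $y=\phi_{-n,-t}(x)$. By
Lemma~\ref{sublinear} we have $R\ge p|x|-\xi_n$, and also
$|\phi_{-j,-j+1}(z)|\le q|z|+\xi_j$ for all $j$ and $z$. Therefore
\[
|\phi_{-t,0}(y)|=|\phi_{-n,0}(x)|\le q^n|x|+\rho\le q^n(R+\xi_n)/p+\rho .
\]
It follows that the event
\[
\Omega_0=\Big\{\sup_{R\in\N}\ \limsup_{t\to\infty}\ \sup_{|y|\le R}
|\phi_{-t,0}(y)|<\infty\Big\}
\]
has probability one.

\smallskip\noindent\textbf{Step 2: the attractor.}
We finish with the standard construction of Crauel and Flandoli \cite{CF94}.
For $\omega\in\Omega_0$ let $\A(\omega)$ be the closure of the set of all limits
of sequences $\phi_{-t_j,0}(y_j)$ with $t_j\to\infty$ and $(y_j)$ bounded. By
the definition of $\Omega_0$, every such sequence has a convergent subsequence,
and all the limits lie in one ball. So $\A(\omega)$ is nonempty and compact,
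and (c) holds. Property (a) follows from the continuity of $\phi$ and
\[
\operatorname{dist}(x,\A(\omega))=\inf_{R\in\N}\ \liminf_{t\to\infty}\
\inf_{|y|\le R}|x-\phi_{-t,0}(y)| .
\]
For every $u\in\R$ we have
$\phi_{-t,0}(\theta_u\omega)=\varphi(u,\omega)\circ\phi_{u-t,0}(\omega)$, and
$\varphi(u,\omega)$ is a homeomorphism of $\R^d$. Hence $\Omega_0$ is invariant
under all $\theta_u$, and (b) holds on $\Omega_0$. On the invariant null set
$\Omega\setminus\Omega_0$ we redefine $\varphi(t,\omega)=e^{-ct}\mathrm{Id}$
and put $\A(\omega)=\{0\}$.
\end{proof}

\end{document}
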